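\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\Fq{\mathbb{F}_q}
\newcommand\calA{\mathcal{A}}
\newcommand\calL{\mathcal{L}}
\newcommand\calP{\mathcal{P}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\calS{\mathcal{S}}
\newcommand\MW{\mathsf{MW}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}

\title[The primitive Moorhouse--Williford schemes]{On the non-existence of the primitive Moorhouse--Williford association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cometric association scheme, intriguing set, dual polar graph, Gauss sum}
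\subjclass[2020]{05E30, 51E12, 11T24}

\begin{document}

\begin{abstract}
Moorhouse and Williford (2016) constructed cometric association schemes $\calS_{n,q}$ with $2n+1$ classes and asked whether they are extended $Q$-bipartite doubles of primitive cometric schemes. A positive answer for unbounded $n$ would refute a conjecture of Bannai and Ito. We prove that no association scheme has the parameters of these primitive schemes, for any $n\ge2$ and any $q$. Such a scheme would be an intriguing set of its double, and we derive a congruence that no such set can satisfy.
\end{abstract}

\maketitle

\section{Introduction}

Bannai and Ito \cite[p.~312]{BI} conjectured that a primitive association scheme with sufficiently many classes is metric ($P$-polynomial) if and only if it is cometric ($Q$-polynomial). With few classes the two properties differ. Penttila and Williford \cite{PW} obtained infinitely many primitive cometric $3$-class schemes that are not metric, by taking an imprimitive scheme with a fixed-point-free involution $\sigma$ and keeping one vertex of each $\sigma$-orbit. Bamberg and Metsch \cite{BM} studied these halves as \emph{intriguing sets}, that is, as sets whose characteristic vector involves only one non-principal eigenspace.

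If the same halving could be done with an unbounded number of classes, it could disprove the conjecture, and Moorhouse and Williford \cite{MW} found a candidate. Let $q\equiv1\pmod4$ be a prime power. The Maslov index attaches a sign $\eps(L,M)$ to any two generators $L,M$ of the symplectic polar space $\mathsf{W}(2n-1,q)$. The pairs $(L,\delta)$ with $\delta=\pm1$ then carry a $Q$-bipartite cometric scheme $\calS_{n,q}$ with $2n+1$ classes, whose relations are listed in Table \ref{tbl:relations}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{cl}
\toprule
Relation ($0\le k\le n$)& Condition on $(L,\delta)$ and $(M,\delta')$\\
\midrule
$R_k$& $L\cap M$ has codimension $k$ in $L$, and $\delta\delta'=\eps(L,M)$\\
$R_{2n+1-k}$& $L\cap M$ has codimension $k$ in $L$, and $\delta\delta'=-\eps(L,M)$\\
\bottomrule
\end{tabular}
\end{center}
\caption{The scheme $\calS_{n,q}$}\label{tbl:relations}
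\end{table}

Moorhouse and Williford asked whether $\calS_{n,q}$ is the extended $Q$-bipartite double of a primitive cometric scheme with $2n$ classes \cite[Section 9]{MW}. They checked that the parameters of this hypothetical scheme satisfy the Krein, integrality and handshaking conditions for all square $q$ and all $n\le20$. Gavrilyuk, Vidali and Williford \cite[Section 1]{GVW} cite these parameters as a reason to doubt the Bannai--Ito conjecture. For $n=1$ they belong to well-known strongly regular graphs. To our knowledge no case with $n\ge2$ has been decided, not even the smallest, which has $820$ vertices and valencies $60$, $30$, $405$, $324$. We decide all of them.

\begin{theorem}[Paraphrase of Theorem \ref{main}]\label{main_intro}
Let $n\ge2$ and $q\ge2$ be integers. There is no cometric association scheme whose extended $Q$-bipartite double has the parameters of $\calS_{n,q}$.
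\end{theorem}

Only the parameters are assumed here. The double need not be isomorphic to $\calS_{n,q}$, no group need act on it, and $q$ need not be a prime power. Theorem \ref{main_intro} removes this family of potential counterexamples, though it does not prove the Bannai--Ito conjecture.

A scheme with the parameters of $\calS_{n,q}$ has two eigenspaces $V_{\sqrt q}$ and $V_{-\sqrt q}$ that can come first in a cometric ordering, and the hypothetical scheme would be an intriguing set for one of them (Section \ref{section:MW}). In Section \ref{section:quadric} we show that the quotient by $\sigma$ is a near polygon whose quads are parabolic quadrics $\mathsf{Q}(4,q)$. The obstruction lies in the tangent cones of these quadrics.

\begin{theorem}[Paraphrase of Theorem \ref{congruence}]\label{congruence_intro}
Let $n\ge2$, and let $f$ be a non-zero vector of $V_{\pm\sqrt q}$ with integer entries. Then $q$ is a square, and the sum of $f(z)^2$ over the $q^2+q+1$ points $z$ of any tangent cone of any quad is divisible by $\sqrt q$.
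\end{theorem}

An intriguing set would give such a vector with entries $\pm1$, which is impossible.

We take from Bamberg and Metsch \cite{BM} the use of $\sigma$ to see that the set is a transversal. Like them, we record the set by weights on a hyperplane section of a quadric, and compute the second moment of the weights. Theorem \ref{congruence_intro} is similar in spirit to the modular equality of Gavrilyuk and Metsch \cite{GM}, although its modulus is a power of the characteristic rather than $q+1$. The integrality argument of Lemma \ref{transversal} is modelled on Benson's \cite{Benson}, and the use of Stickelberger's theorem in Section \ref{section:integral} follows Ax \cite{Ax}. Lemma \ref{weights} amounts to a description of the eigenspace by a Weil representation. Lattices in Weil representations have been studied by Gow \cite{Gow} and others, but we need nothing from that theory.

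\section{Preliminaries}

All association schemes are symmetric, and \cite{BI,BCN} are our general references. Vectors are real row vectors, regarded as functions on the vertex set $X$. We write $\one$ for the all-ones vector and $\chi_Y$ for the characteristic vector of $Y\subseteq X$. Following \cite{DS,BM}, a non-empty proper subset $Y$ of $X$ is an \emph{intriguing set for} a non-principal eigenspace $V$ if $\chi_Y\in\langle\one\rangle\oplus V$.

An ordering $E_0,\dots,E_d$ of the primitive idempotents is \emph{cometric} if each $E_j$ is a polynomial of degree $j$ in $E_1$ with respect to the entrywise product $\circ$. We call the row space of $E_1$ the \emph{first eigenspace} of the ordering.

\begin{result}[Suzuki \cite{Suzuki}]\label{suzuki}
A scheme with a cometric ordering whose first eigenspace has dimension greater than $2$ has at most two cometric orderings.
\end{result}

\begin{result}[Martin, Muzychuk and Williford {\cite[Section 3]{MMW}}]\label{double}
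Consider a cometric scheme with $d-1$ classes on a set $Y$, with idempotents $E_0,\dots,E_{d-1}$, whose Krein array satisfies $b_j^*+c_{j+1}^*=b_0^*+1$ for $0\le j<d-1$. Order its adjacency matrices $B_0,\dots,B_{d-1}$ by decreasing entries of $E_1$, and put $B_d=0$. Then the matrices
\[
\begin{pmatrix}B_k&B_{d-k}\\ B_{d-k}&B_k\end{pmatrix},\qquad 0\le k\le d,
\]
define a scheme on $Y\times\{1,-1\}$, the \emph{extended $Q$-bipartite double}. It has a cometric ordering whose first eigenspace is the row space of $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)\otimes(E_0+E_1)$.
\end{result}

This eigenspace contains $(\one,-\one)$, so $Y\times\{1\}$ is an intriguing set for it. We use no other property of the double.

A \emph{near polygon} is a connected partial linear space in which, for each point $x$, every line has a unique point nearest to $x$. A \emph{quad} is a convex subspace that is a non-degenerate generalised quadrangle. A \emph{transversal} of a set of pairwise disjoint lines is a line meeting all of them. Two disjoint lines of a generalised quadrangle form a \emph{regular pair} if every line that meets two of their transversals meets all of them.

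\begin{result}[Shult and Yanushka {\cite[Proposition 2.5]{SY}}]\label{quads}
In a near polygon with at least three points on each line, two points at distance $2$ with more than one common neighbour lie in a quad.
\end{result}

\begin{result}[Benson \cite{Benson}; the dual of {\cite[5.2.1]{PT}}]\label{benson}
If every pair of disjoint lines of a finite generalised quadrangle of order $(q,q)$, $q>1$, is regular, then $q$ is a prime power and the quadrangle is isomorphic to $\mathsf{Q}(4,q)$.
\end{result}

Finally, let $q=p^h$ with $p$ an odd prime, and let $K$ be the field of $p(q-1)$-th roots of unity. Fix a prime of $K$ above $p$ and identify its residue field with $\Fq$. Let $\nu$ be its valuation, so that $\nu(p)=p-1$, and put
\[
D:=\nu(q)=h(p-1).
\]
Let $\omega\colon\Fq\to K$ be the Teichm\"uller character, with $\omega(0)=0$. By convention $\omega^0$ is the constant function $1$, also at $0$. Write $s(a)$ for the sum of the base $p$ digits of $a$. Then $s(a)+s(q-1-a)=D$ for $0\le a\le q-1$.

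\begin{result}[Stickelberger; see {\cite[Section 11.2]{BEW}}]\label{stickelberger}
If $\psi$ is a non-trivial additive character of $\Fq$ and $1\le a\le q-2$, then $\nu\bigl(\sum_{t\ne0}\omega(t)^{-a}\psi(t)\bigr)=s(a)$.
\end{result}

\section{The Moorhouse--Williford parameters}\label{section:MW}

Let $n\ge1$ and $q\ge2$ be integers. Put $d=2n+1$ and, for $0\le k\le n$,
\[
c_k=\frac{q^k-1}{q-1},\qquad a_k=q^k-1,\qquad b_k=\frac{q^{n+1}-q^{k+1}}{q-1}.
\]
Note that $c_k+a_k+b_k=b_0$. We call a scheme $(X,\{R_0,\dots,R_d\})$ an \emph{$\MW(n,q)$-scheme} if it has the following two properties.
\begin{enumerate}
\item[(M1)] There is an involution $\sigma$ of $X$ such that, for all $k$, we have $(x,y)\in R_k$ if and only if $(x,y^\sigma)\in R_{d-k}$.
\item[(M2)] The relation $R_1$ has valency $b_0$. If $(x,y)\in R_k$ with $1\le k\le n$, then among the vertices $z$ with $(y,z)\in R_1$ there are $c_k$ with $(x,z)\in R_{k-1}$, there are $a_k/2$ with $(x,z)\in R_k$, there are $a_k/2$ with $(x,z)\in R_{d-k}$ and, if $k<n$, there are $b_k$ with $(x,z)\in R_{k+1}$.
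\end{enumerate}
Both are conditions on intersection numbers only, and $\calS_{n,q}$ satisfies them by \cite[Lemma 4.5 and Theorem 4.7]{MW}. So every scheme with the parameters of $\calS_{n,q}$ is an $\MW(n,q)$-scheme. From now on $X$ denotes an $\MW(n,q)$-scheme. As $a_1/2$ is an integer, $q$ is odd.

Let $A_0,\dots,A_d$ be the adjacency matrices and $\calA$ the algebra they span. We have $A_kA_d=A_{d-k}$, and for $1\le k<n$,
\[
A_kA_1=b_{k-1}A_{k-1}+\tfrac12a_k(A_k+A_{d-k})+c_{k+1}A_{k+1}.
\]
Hence $A_1$ and $A_d$ generate $\calA$. Throughout, $\rho$ denotes either of the numbers $\pm\sqrt q$. Put
\[
F_\rho:=\sum_{k=0}^n\rho^{-k}(A_k-A_{d-k}),
\]
and let $V_\rho$ be the row space of $F_\rho$. Every $f\in V_\rho$ satisfies $f(x^\sigma)=-f(x)$.

The two cometric orderings in the next lemma are due to Moorhouse and Williford. We include the calculation to show that it needs only (M1) and (M2).

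\begin{lemma}\label{first}
The matrix $F_\rho$ is positive semidefinite and $V_\rho$ is an eigenspace of $X$. The first eigenspace of every cometric ordering of $X$ is $V_{\sqrt q}$ or $V_{-\sqrt q}$.
\end{lemma}

\begin{proof}
Write $F=F_\rho$. The entrywise power $F^{\circ j}$ satisfies $F^{\circ j}A_d=(-1)^jF^{\circ j}$. By (M2), for $k\le n$ the entry of $F^{\circ j}A_1$ on $R_k$ is
\[
\rho^{-jk}\left(c_k\rho^j+\tfrac{1+(-1)^j}{2}\,a_k+b_k\rho^{-j}\right)=\rho^{-jk}(\alpha_j+\beta_jq^k),
\]
where $\alpha_j$ and $\beta_j$ do not depend on $k$, and $\beta_0=\beta_1=0$. Therefore
\[
F^{\circ j}A_1=\alpha_jF^{\circ j}+\beta_jF^{\circ(j-2)},
\]
the last term being absent for $j\le1$. It follows that $\langle F\rangle$ and all the spaces $\calA_j:=\langle F^{\circ0},\dots,F^{\circ j}\rangle$ are ideals of $\calA$. Every ideal is spanned by primitive idempotents. So $F$ is a multiple of a primitive idempotent, and the multiple is positive because $F$ has diagonal entries $1$.

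The $d+1$ numbers $\pm\rho^{-k}$ are distinct, so $\dim\calA_j=j+1$ for $j\le d$. The chain $\calA_0\subset\dots\subset\calA_d$ thus defines a cometric ordering with first eigenspace $V_\rho$. The two values of $\rho$ give different orderings. Moreover, $F$ is the Gram matrix of distinct unit vectors, each having inner product $1/\rho$ with $b_0\ge3$ others. This is impossible in a plane, so $\dim V_\rho>2$. By Result \ref{suzuki} there is no further cometric ordering.
\end{proof}

The next lemma is the counterpart of the theorem of \cite{BM} on intriguing sets of types $1$ and $3$.

\begin{lemma}\label{half}
If $Y$ is an intriguing set for $V_\rho$, then $Y$ contains exactly one vertex of each $\sigma$-orbit, and $2\chi_Y-\one$ is a vector of $V_\rho$ with entries $\pm1$.
\end{lemma}

\begin{proof}
Write $\chi_Y=c\one+v$ with $v\in V_\rho$ and $c=|Y|/|X|$. Then $\chi_Y(x)+\chi_Y(x^\sigma)=2c$ for all $x$. This is an integer and $0<c<1$, so $c=\frac12$.
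\end{proof}

\begin{example}[Intriguing sets for $n=1$]\label{paley}
This example is classical; see \cite{Seidel}. Let $q=r^2$ with $r$ an odd prime power, and let $\eta$ be the quadratic character of $\Fq$. For $\calS_{1,q}$ the space $V_r$ can be identified with the $r$-eigenspace of the Paley conference matrix $C$ on $\Fq\cup\{\infty\}$. Let $f(\infty)=1$, and let $f$ be $1$ on $(r+1)/2$ additive cosets of $\mathbb{F}_r$ and $-1$ on the others. The sum of $\eta$ is $r-1$ on $\mathbb{F}_r$ and $-1$ on every other coset. Hence $(fC)(\infty)=r$ and
\[
(fC)(t)=1+(r-1)f(t)-(1-f(t))=rf(t)\qquad(t\in\Fq).
\]
So $V_r$ contains a vector with entries $\pm1$, and the hypothesis $n\ge2$ below is necessary.
\end{example}

\section{A connection to the quadric $\mathsf{Q}(4,q)$}\label{section:quadric}

Assume from now on that $n\ge2$. Let $\calP\subseteq X$ contain one vertex of each $\sigma$-orbit. For $x,y\in\calP$ with $(x,y)\in R_k\cup R_{d-k}$, where $k\le n$, put $\partial(x,y)=k$. Put $\eps(x,y)=1$ if $(x,y)\in R_k$, and $\eps(x,y)=-1$ otherwise. Let $\Gamma$ be the graph on $\calP$ in which $x\sim y$ when $\partial(x,y)=1$.

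Replacing a representative $x$ by $x^\sigma$ does not affect $\Gamma$. It changes the sign of $\eps(x,y)$ for all $y\ne x$, and the sign of $f(x)$ for all $f\in V_\rho$. So for a given $x$ we can arrange that $\eps(x,y)=1$ for all $y$. We call this \emph{normalising at $x$}.

By (M2), the graph $\Gamma$ is distance-regular with distance function $\partial$ and intersection numbers $c_k,a_k,b_k$, and the signs obey two rules.
\begin{enumerate}
\item[(E1)] If $x\sim z\sim y$ and $\partial(x,y)=2$, then $\eps(x,y)=\eps(x,z)\eps(z,y)$.
\item[(E2)] If $x\sim y$, then $\sum_z\eps(x,z)\eps(z,y)=0$, where $z$ runs over the common neighbours of $x$ and $y$.
\end{enumerate}
Let $G_\rho$ be the principal submatrix of $F_\rho$ on $\calP$. Its entries are $\eps(x,y)\rho^{-\partial(x,y)}$. As $F_\rho$ is positive semidefinite, every $v\in\mathbb{R}^\calP$ satisfies $vG_\rho v^\top\ge0$, and
\begin{equation}\label{null}
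vG_\rho v^\top=0\quad\text{implies}\quad\sum_{x\in\calP}v(x)f(x)=0\ \text{ for all }f\in V_\rho.
\end{equation}

\begin{lemma}\label{trace}
Let $\partial(x,y)=2$, and let $Z$ be the set of the $q+1$ common neighbours of $x$ and $y$. Then no two vertices of $Z$ are adjacent, and every $f\in V_\rho$ satisfies
\[
\sum_{z\in Z}\eps(x,z)f(z)=\rho\bigl(f(x)+\eps(x,y)f(y)\bigr).
\]
\end{lemma}

\begin{proof}
The statement does not depend on the representatives, so we normalise at $x$. By (E1) we have $\eps(y,z)=1$ for $z\in Z$, and $\eps(z,z')=1$ for non-adjacent $z,z'\in Z$. Let $v=\chi_Z-\rho\chi_{\{x,y\}}$. Summing over ordered pairs from $Z$, we find
\[
0\le vG_\rho v^\top=(q+1)+\sum_{z\ne z'}G_\rho(z,z')-4(q+1)+(2q+2)
=\sum_{z\sim z'}\left(\frac{\eps(z,z')}{\rho}-\frac1q\right).
\]
Add the inequalities for $\rho=\sqrt q$ and $\rho=-\sqrt q$. Each adjacent pair contributes $-2/q$, so there is none. Hence $vG_\rho v^\top=0$, and \eqref{null} applies.
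\end{proof}

By Lemma \ref{trace}, the common neighbours of two adjacent vertices are pairwise adjacent. So each edge of $\Gamma$ lies in a unique maximal clique, of size $a_1+2=q+1$. We call these cliques \emph{lines}.

The resulting geometry is a near polygon (cf.\ \cite[Section 6.4]{BCN}). Indeed, let $\partial(x,y)=k\ge1$, and assume inductively that every line at distance $k-1$ from $x$ has a unique nearest point. Then $y$ is on exactly $c_k$ such lines. They contain $(q-1)c_k=a_k$ neighbours of $y$ at distance $k$ from $x$, which is all of them. So $y$ is the unique point nearest to $x$ on every other line through $y$.

By Result \ref{quads}, quads exist. Let $\calQ$ be any quad. Its lines have $q+1$ points, and any two of its non-collinear points have $q+1$ common neighbours in it. So $\calQ$ has order $(q,q)$.

For a line $\ell$, let $C_\ell$ be the $\ell\times\ell$ matrix with zero diagonal and off-diagonal entries $\eps(x,y)$. For disjoint lines $\ell,m$ of $\calQ$, let $M_{\ell m}$ be the $\ell\times m$ matrix with entry $\eps(x,x')$ if $x\sim x'$, and $0$ otherwise. This is a signed permutation matrix.

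\begin{lemma}\label{lines}\
\begin{enumerate}[(a)]
\item For every line $\ell$ we have $C_\ell^2=qI$, and $(f|_\ell)C_\ell=\rho f|_\ell$ for all $f\in V_\rho$.
\item For disjoint lines $\ell,m$ of $\calQ$ we have $C_\ell M_{\ell m}=M_{\ell m}C_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first equation follows from (E2). The submatrix of $G_\rho$ on $\ell$ is $I+\rho^{-1}C_\ell$, and $(C_\ell-\rho I)(I+\rho^{-1}C_\ell)=0$. Now apply \eqref{null} to the rows of $C_\ell-\rho I$.

(b) Let $x\in\ell$ and $y\in m$. If $x\sim y$, both sides have $(x,y)$-entry $0$. Otherwise $\partial(x,y)=2$, and both entries equal $\eps(x,y)$ by (E1).
\end{proof}

\begin{lemma}\label{transversal}
Any three pairwise disjoint lines of $\calQ$ have a transversal.
\end{lemma}

\begin{proof}
Let $\tau$ be the number of transversals of $\ell_1,\ell_2,\ell_3$. Put $C=C_{\ell_1}$ and $M=M_{\ell_1\ell_2}M_{\ell_2\ell_3}M_{\ell_3\ell_1}$. For $x\in\ell_1$, define $x_2\in\ell_2$, $x_3\in\ell_3$ and $x'\in\ell_1$ by $x\sim x_2\sim x_3\sim x'$. The non-zero entry in row $x$ of $M$ is in column $x'$, and $x'=x$ exactly when $x$ lies on a transversal. If $x'\ne x$, then $\partial(x,x_3)=2$, and two applications of (E1) give
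\[
M(x,x')=\eps(x,x_2)\eps(x_2,x_3)\eps(x_3,x')=\eps(x,x_3)\eps(x_3,x')=\eps(x,x').
\]
Hence $MC$ has trace $q+1-\tau$.

The matrix $M$ has finite order. By Lemma \ref{lines}, it commutes with $C$, whose eigenvalues are $\pm\sqrt q$. So every eigenvalue of $MC$ is $\sqrt q$ times a root of unity. Thus the rational number $(q+1-\tau)^2/q$ is an algebraic integer, and this excludes $\tau=0$.
\end{proof}

\begin{lemma}\label{classical}
The number $q$ is a prime power, and $\calQ$ is isomorphic to $\mathsf{Q}(4,q)$.
\end{lemma}

\begin{proof}
Let $\ell_1,\ell_2$ be disjoint lines of $\calQ$, with transversals $m_0,\dots,m_q$. Let $\calL$ be the set of lines of $\calQ$ disjoint from both $\ell_1$ and $\ell_2$. Then
\[
|\calL|=(q+1)(q^2+1)-2(q^2+q+1)+(q+1)=q^3-q^2.
\]
For $\ell\in\calL$, let $\tau_\ell$ be the number of lines $m_i$ that meet $\ell$. Each $m_i$ meets $q(q-1)$ lines of $\calL$, and any two of the $m_i$ have $q-1$ transversals in $\calL$. So $\sum\tau_\ell=\sum\tau_\ell(\tau_\ell-1)=q^3-q$, and therefore
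\[
\sum_{\ell\in\calL}(\tau_\ell-1)(q+1-\tau_\ell)=(q+1)(q^2-q)-(q^3-q)=0.
\]
No term is negative, by Lemma \ref{transversal}. Hence $\tau_\ell\in\{1,q+1\}$ for all $\ell\in\calL$. A line that meets two of the $m_i$ is $\ell_1$, $\ell_2$ or a member of $\calL$, so it meets all of them. Now Result \ref{benson} applies.
\end{proof}

Let $x$ be any point of $\calQ$, and normalise at $x$. The \emph{tangent cone} $x^\perp$ is the set of the $q^2+q+1$ points of $\calQ$ equal or collinear to $x$. Choose coordinates in which $\calQ$ has equation $X_0X_4=X_2^2-4X_1X_3$ and $x=(0,0,0,0,1)$. The points outside $x^\perp$ are
\[
y_S=(1,\alpha,\beta,\gamma,\beta^2-4\alpha\gamma),
\]
one for each quadratic form $S(u)=\alpha u_1^2+\beta u_1u_2+\gamma u_2^2$ on $\Fq^2$. The points collinear to $x$ are
\[
z(u,t)=(0,u_2^2,-2u_1u_2,u_1^2,-4t),\qquad u\in\Fq^2\setminus\{0\},\ t\in\Fq,
\]
where $z(cu,c^2t)=z(u,t)$ for $c\ne0$. For fixed $u$, the points $z(u,t)$ together with $x$ form a line. Evaluating the polar form shows that $y_S\sim z(u,t)$ if and only if $S(u)=t$, and that $y_S\sim y_{S'}$ if and only if $S'-S$ has rank one.

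As before, $\eta$ is the quadratic character of $\Fq$, with $\eta(0)=0$.

\begin{lemma}\label{signs}
We have $q\equiv1\pmod4$, and there is a constant $e\in\{1,-1\}$ such that
\[
\eps\bigl(z(u,t_1),z(u,t_2)\bigr)=e\,\eta(t_2-t_1)\qquad\text{for all }u\ne0\text{ and }t_1\ne t_2.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\eps_u(t_1,t_2)$. By (E1) and the normalisation, $\eps(y_S,z(u,S(u)))=1$ for all $S$ and $u$. Suppose that $y_S\sim y_{S'}$ and $S(u)\ne S'(u)$. Then $y_S$ and $z(u,S'(u))$ are at distance $2$, with common neighbours $y_{S'}$ and $z(u,S(u))$. So (E1) gives
\begin{equation}\label{square}
\eps_u(S(u),S'(u))=\eps(y_S,y_{S'}).
\end{equation}

Let $u,u'$ be linearly independent, and suppose that $\eta(t_2-t_1)=\eta(t_2'-t_1')\ne0$. Choose $S$ with $S(u)=t_1$ and $S(u')=t_1'$. Choose a linear form $\lambda$ with $\lambda(u)=1$ and $\lambda(u')^2=(t_2'-t_1')/(t_2-t_1)$, and put $S'=S+(t_2-t_1)\lambda^2$. Applying \eqref{square} to $u$ and to $u'$ gives $\eps_u(t_1,t_2)=\eps_{u'}(t_1',t_2')$. The same equation follows for dependent $u,u'$ by passing through a third vector.

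Thus $\eps_u(t_1,t_2)$ depends only on $\eta(t_2-t_1)$. It is not constant, by (E2) applied to $x$ and $z(u,t_1)$. So it equals $e\,\eta(t_2-t_1)$ for a constant $e$. Since $\eps$ is symmetric, $\eta(-1)=1$.
\end{proof}

\section{Integer vectors and the non-existence of intriguing sets}\label{section:integral}

We keep the point $x$, the normalisation and the coordinates of the previous section. We write $q=p^h$ and use the notation of Result \ref{stickelberger}.

As $q\equiv1\pmod4$, there is an element $\iota\in\Fq$ with $\iota^2=-1$, and the Gauss sum $\sum_t\eta(t)\psi(t)$ is $\pm\sqrt q$ for every non-trivial additive character $\psi$. The sum changes sign when $\psi(t)$ is replaced by $\psi(ct)$ with $c$ a non-square. So we can fix $\psi$ such that
\begin{equation}\label{gauss}
e\sum_{t\in\Fq}\eta(t)\psi(t)=\rho.
\end{equation}
A function $w\colon\Fq^2\to K$ is \emph{even} if $w(-u)=w(u)$ for all $u$. For a quadratic form $S$ on $\Fq^2$ we put
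\[
\widetilde w(S):=\sum_{u\in\Fq^2}w(u)\psi(S(u)).
\]
The first step is to express an integer vector of $V_\rho$ through its weights on the cone $x^\perp$.

\begin{lemma}\label{weights}
Let $f\in V_\rho$ have integer entries. Then there is an even function $w\colon\Fq^2\to K$ such that
\begin{enumerate}[(a)]
\item $\widetilde w(S)=qf(y_S)$ for every quadratic form $S$;
\item $\displaystyle\sum_{z\in x^\perp}f(z)^2=qf(x)^2+2\sum_{u\in\Fq^2}w(u)w(\iota u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\ne0$ put $f_u(t)=f(z(u,t))$ and $\hat f_u(c)=\sum_tf_u(t)\psi(-ct)$. Lemmas \ref{lines}(a) and \ref{signs} give
\[
\hat f_u(0)=\rho f(x)\qquad\text{and}\qquad f(x)+e\sum_{t'}\eta(t-t')f_u(t')=\rho f_u(t).
\]
Take the Fourier transform of the second equation and use \eqref{gauss}. This gives $\eta(c)\hat f_u(c)=\hat f_u(c)$ for $c\ne0$, so $\hat f_u$ vanishes on the non-squares. Also $\hat f_u(c^2)=\hat f_{cu}(1)$ for $c\ne0$, because $f_{cu}(c^2t)=f_u(t)$.

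Define $w(0)=f(x)$, and $w(u)=\hat f_u(1)/(2\rho)$ for $u\ne0$. Then $w$ is even, and it takes values in $K$ since $\rho\in K$ by \eqref{gauss}. We have $\hat f_u(0)=\rho w(0)$, and $\hat f_u(c^2)=2\rho w(cu)$ for $c\ne0$. Fourier inversion and Parseval's identity now read
\begin{align}
f_u(t)&=\frac1\rho\sum_{c\in\Fq}w(cu)\psi(c^2t),\label{inversion}\\
\sum_tf_u(t)^2&=\frac1q\sum_{c\in\Fq}\hat f_u(c)\hat f_u(-c)=f(x)^2+2\sum_{c\ne0}w(cu)w(\iota cu).\label{parseval}
\end{align}

Let $U$ consist of one non-zero vector from each of the $q+1$ one-dimensional subspaces of $\Fq^2$. The common neighbours of $x$ and $y_S$ are the points $z(u,S(u))$ with $u\in U$. By Lemma \ref{trace} and \eqref{inversion},
\[
\rho\bigl(f(x)+f(y_S)\bigr)=\sum_{u\in U}f_u(S(u))=\frac1\rho\bigl(\widetilde w(S)+qf(x)\bigr),
\]
which is (a). For (b), sum \eqref{parseval} over $u\in U$ and add $f(x)^2$.
\end{proof}

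We shall show that the divisibility by $q$ in (a) forces divisibility by $\sqrt q$ in (b). For this we must write monomials in $u_1,u_2$ economically as products of quadratic monomials.

\begin{lemma}\label{digits}
Let $0\le a,b\le q-1$ with $a+b$ even. Then there are integers $0\le i,j,k\le q-1$ such that
\[
\omega^a(u_1)\,\omega^b(u_2)=\omega^i(u_1^2)\,\omega^j(u_1u_2)\,\omega^k(u_2^2)\qquad\text{for all }u\in\Fq^2
\]
and $s(i)+s(j)+s(k)\le\frac12\bigl(s(a)+s(b)\bigr)+\frac14D$.
\end{lemma}

\begin{proof}
For $l\in\mathbb{Z}/h\mathbb{Z}$, call the two functions $\omega(u_1)^{p^l}$ and $\omega(u_2)^{p^l}$ the \emph{factors of level $l$}. This makes sense because $\omega^q=\omega$. The base $p$ expansions of $a$ and $b$ express the left-hand side as a product of $s(a)+s(b)$ factors. Call a level \emph{odd} if it has an odd number of factors in this product. Since $p$ is odd, $s(a)+s(b)\equiv a+b\equiv0\pmod2$. So the number of odd levels is even.

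A factor of level $l$ can be \emph{split} into $p$ factors of level $l-1$ without changing the product. If there are odd levels, they cut the cycle $\mathbb{Z}/h\mathbb{Z}$ into an even number of arcs of total length $h$. Choose every second arc, in such a way that the chosen arcs have total length at most $h/2$. Each odd level is an end of exactly one chosen arc. For each chosen arc $l,l+1,\dots,l'$, split one factor of level $l'$, then one of level $l'-1$, and so on down to level $l+1$. Level $l'$ loses one factor, level $l$ gains $p$, and each level between them gains $p-1$. Afterwards no level is odd, and the number of factors is at most $s(a)+s(b)+\frac12h(p-1)$.

Pair off the factors within each level. The left-hand side becomes a product of at most $\frac12(s(a)+s(b))+\frac14D$ functions of the forms $\omega(u_1^2)^{p^l}$, $\omega(u_1u_2)^{p^l}$ and $\omega(u_2^2)^{p^l}$. As long as one of these occurs at least $p$ times, replace $p$ copies by the function of the same form and of level $l+1$. This only shortens the product. When the process ends, the multiplicities are the base $p$ digits of the required $i$, $j$ and $k$.
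\end{proof}

\begin{lemma}\label{divisibility}
Let $w,w'\colon\Fq^2\to K$ be even functions such that $\nu(\widetilde w(S))\ge D$ and $\nu(\widetilde{w'}(S))\ge D$ for every quadratic form $S$. Then
\[
\nu\Bigl(\sum_{u\in\Fq^2}w(u)w'(u)\Bigr)\ge\tfrac12D.
\]
\end{lemma}

\begin{proof}
Every function $\varphi\colon\Fq\to K$ has a unique expansion $\varphi=\sum_{a=0}^{q-1}\varphi_a\omega^a$, with
\begin{equation}\label{coefficients}
\varphi_0=\varphi(0),\qquad \varphi_a=\frac1{q-1}\sum_{t\ne0}\bigl(\varphi(t)-\varphi(0)\bigr)\omega(t)^{-a}\quad(1\le a\le q-1).
\end{equation}
In particular, a lower bound on the valuations of the values of $\varphi$ also holds for its coefficients. The coefficients of $\psi$ satisfy $\nu(\psi_a)=s(a)$ for $0\le a\le q-1$. This follows from Result \ref{stickelberger} together with $\psi_0=1$ and $\psi_{q-1}=-q/(q-1)$.

For $S(u)=\alpha u_1^2+\beta u_1u_2+\gamma u_2^2$, expanding $\psi(\alpha u_1^2)\psi(\beta u_1u_2)\psi(\gamma u_2^2)$ gives
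\[
\widetilde w(S)=\sum_{i,j,k=0}^{q-1}\omega^i(\alpha)\omega^j(\beta)\omega^k(\gamma)\,\psi_i\psi_j\psi_k\sum_uw(u)\,\omega^i(u_1^2)\omega^j(u_1u_2)\omega^k(u_2^2).
\]
Apply \eqref{coefficients} in each of the variables $\alpha,\beta,\gamma$. Every coefficient has valuation at least $D$, so
\begin{equation}\label{quadraticmoments}
\nu\Bigl(\sum_uw(u)\,\omega^i(u_1^2)\omega^j(u_1u_2)\omega^k(u_2^2)\Bigr)\ge D-s(i)-s(j)-s(k).
\end{equation}
For $0\le a,b\le q-1$ put $\mu_{ab}=\sum_uw(u)\omega^a(u_1)\omega^b(u_2)$, and define $\mu'_{ab}$ from $w'$ in the same way. If $a+b$ is odd, then $\mu_{ab}=0$ because $w$ is even. If $a+b$ is even, we use \eqref{quadraticmoments} with the $i,j,k$ of Lemma \ref{digits}. In both cases
\begin{equation}\label{moments}
\nu(\mu_{ab})\ge\tfrac34D-\tfrac12\bigl(s(a)+s(b)\bigr),
\end{equation}
and the same bound holds for $\mu'_{ab}$.

The function on $\Fq\times\Fq$ that is $1$ if $t=t'$ and $0$ otherwise equals
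\[
1-\omega^{q-1}(t)-\omega^{q-1}(t')+\frac{q}{q-1}\,\omega^{q-1}(t)\omega^{q-1}(t')+\frac1{q-1}\sum_{a=1}^{q-2}\omega^a(t)\omega^{q-1-a}(t').
\]
Write this as $\sum_{a,a'}\kappa_{aa'}\omega^a(t)\omega^{a'}(t')$. We have $\nu(\kappa_{q-1,q-1})=D$. Every other non-zero $\kappa_{aa'}$ has valuation $0$ and $s(a)+s(a')\le D$. So in all cases
\begin{equation}\label{kappa}
\nu(\kappa_{aa'})\ge\tfrac12\bigl(s(a)+s(a')-D\bigr).
\end{equation}
Using this expansion in both coordinates, we obtain
\[
\sum_uw(u)w'(u)=\sum_{a,a',b,b'}\kappa_{aa'}\kappa_{bb'}\,\mu_{ab}\,\mu'_{a'b'}.
\]
When the bounds \eqref{moments} and \eqref{kappa} are added, the digit sums cancel. Every term on the right therefore has valuation at least $\frac32D-D=\frac12D$.
\end{proof}

\begin{theorem}\label{congruence}
Let $X$ be an $\MW(n,q)$-scheme with $n\ge2$, and let $f$ be a non-zero vector of $V_\rho$ with integer entries. Then $q$ is a square, and for every quad $\calQ$ and every point $x$ of $\calQ$ we have
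\[
\sum_{z\in x^\perp}f(z)^2\equiv0\pmod{\sqrt q}.
\]
\end{theorem}

\begin{proof}
The restriction of $f$ to some line is non-zero, so $\rho$ is rational by Lemma \ref{lines}(a). Hence $q$ is a square.

The sum does not depend on the representatives, so we may normalise at $x$. Let $w$ be as in Lemma \ref{weights}, and put $w'(u)=w(\iota u)$. Then $\widetilde w(S)=qf(y_S)$ and $\widetilde{w'}(S)=\widetilde w(-S)$ are integers divisible by $q$. By Lemmas \ref{weights}(b) and \ref{divisibility}, the integer $\sum_{z\in x^\perp}f(z)^2$ has valuation at least $\frac12D=\nu(\sqrt q)$. Since $\sqrt q$ is a power of $p$, it divides this integer.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$ and $q\ge2$ be integers. An $\MW(n,q)$-scheme has no intriguing set for the first eigenspace of any cometric ordering. In particular, neither $\calS_{n,q}$ nor any other $\MW(n,q)$-scheme is the extended $Q$-bipartite double of a cometric association scheme.
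\end{theorem}

\begin{proof}
Suppose that $Y$ is such an intriguing set. By Lemma \ref{first} its eigenspace is $V_\rho$ with $\rho=\pm\sqrt q$, and by Lemma \ref{half} this eigenspace contains a vector with entries $\pm1$. A quad exists because $n\ge2$. Theorem \ref{congruence} then shows that $\sqrt q$ is an integer dividing $q^2+q+1$, which is impossible for $q\ge2$. The last statement follows because, by Result \ref{double}, an extended $Q$-bipartite double has such an intriguing set.
\end{proof}

\end{document}
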